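\documentclass[prl,aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Spin, gravity, and the Foldy-Wouthuysen series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Foldy-Wouthuysen transformation of a Dirac particle is constructed as a
convergent series for a general static spacetime without a horizon, and the
construction is extended to rotating fields. The terms are explicit and obey a
universal bound, with no restriction on the momentum or the curvature. For every
static metric of this class the radius of convergence is found exactly. We also
obtain the Hamiltonian in closed form, with a remainder of relative size at most
$10(\hbar a/mc^3)^2$. Here $a\le mc^3/10\hbar$ is the largest proper acceleration
of an observer at rest. To this accuracy, a gravitational potential of any depth
acts only through the red shift and through one term linear in the acceleration.
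\end{abstract}

\maketitle

Gravity and inertia have become measurable influences on quantum particles. They
shift the phase of neutron waves and bind neutrons in discrete levels \cite{exp}.
Precision magnetometry \cite{spinexp} now searches for a direct coupling
$\vec\Sigma\cdot\vec g$ of spin to the free fall acceleration \cite{dipole}. The
prediction of the Dirac theory for such experiments is read from the
Foldy-Wouthuysen (FW) Hamiltonian \cite{FW}, in which particles and antiparticles
are decoupled.

Obukhov \cite{obukhov} pointed out that gravity creates a special difficulty here.
Since the interaction is proportional to the mass, the convergence of the usual
scheme in powers of $1/m$ is doubtful. He avoided that scheme by an exact
transformation of the Eriksen-Kolsrud type \cite{EK}, valid for the metrics
$ds^2=V^2dt^2-W^2d\vec x^{\,2}$, and found a term $\vec\Sigma\cdot\vec g$ in the
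Hamiltonian. It was later understood that this transformation differs from the
proper FW transformation, which was defined by Eriksen \cite{eriksen}, and that the
dipole term has no observable effect \cite{ST,critique}.

Eriksen's operator contains two nested operator square roots, and in a general
gravitational field it has been evaluated only approximately. The most complete
results are those of Obukhov, Silenko, and Teryaev \cite{OST}. They hold for an
arbitrary metric through the first order in $\hbar$, with the leading contact terms
added. Silenko \cite{silenko} showed that the orders $\hbar^0$ and $\hbar^1$ agree
with Eriksen's definition. His method assumes a short de Broglie wavelength and
leaves the higher orders undetermined. Recent applications also rely on truncated
expansions \cite{recent}. Convergence theorems are available for potentials in flat
space \cite{DKH}, but gravity changes the coefficients of the derivatives as well.

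Here we solve the convergence problem. We give a series for the proper FW operator
and bound all of its terms, Eq.~(\ref{main}). We find its exact radius of
convergence, Eq.~(\ref{radius}). Finally, we derive a closed Hamiltonian with an
explicit error bound, Eq.~(\ref{closed}). None of these results assumes a weak field,
a small velocity, or a short wavelength.

We put $\hbar=c=1$, take $m>0$, and consider the stationary metric
\begin{equation}
ds^2=V^2(dt-A_a dx^a)^2-h_{ab}\,dx^a dx^b .\label{metric}
\end{equation}
The three-space with the metric $h$ is assumed connected, oriented, and complete,
and all fields are smooth. The positive functions $V$ and $1/V$ are bounded, and
$\sup V|\vec A|<1$. Thus there is no ergoregion and no horizon; static horizons
will be treated later as a limit. Scalar products, norms, and adjoints refer to
$\langle\chi,\chi'\rangle=\int\chi^\dagger\chi'\sqrt h\,d^3x$. Inequalities between
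unbounded operators are meant for their quadratic forms.

In the frame of the observers at rest, the covariant Dirac equation for the
rescaled spinor $\chi=\sqrt V\psi$ reads $i\partial_t\chi=H\chi$, where \cite{frame}
\begin{equation}
H=N^{-1}\Big(K+\frac V4\,\vec\Sigma\cdot{\rm curl}\,\vec A\Big)+e\Phi,\qquad
N=\frac1V+\vec\alpha\cdot\vec A,\qquad K=\beta m+D .\label{H}
\end{equation}
Here $\Phi$ is the electric potential, and $D=\vec\alpha\cdot\vec\pi$ is the Dirac
operator of the metric $h$, which may include any magnetic field. The operator $D$
is self-adjoint \cite{chernoff} and anticommutes with $\beta$. Therefore $K$ is
diagonalized in the familiar way \cite{case}:
\begin{equation}
\epsilon=\sqrt{m^2+D^2},\quad \Lambda_0=\frac K\epsilon,\quad
U_0=\frac{\epsilon+m+\beta D}{\sqrt{2\epsilon(\epsilon+m)}},\quad
U_0^2=\beta\Lambda_0,\quad U_0KU_0^\dagger=\beta\epsilon .\label{free}
\end{equation}
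We work in the space of states of finite energy, with the norm
$\|\chi\|_\epsilon=\|\epsilon^{1/2}\chi\|$. An operator $X$ on this space has the
norm $\|X\|_\epsilon=\|\widehat X\|$, where
$\widehat X=\epsilon^{1/2}X\epsilon^{-1/2}$.

Let us call a bounded operator $B$ {\it accretive} if
$\re B:=(B+B^\dagger)/2\ge\delta$ for some $\delta>0$. Its inverse is then accretive
too, with $\|B^{-1}\|\le1/\delta$ and $\re B^{-1}\ge\delta/\|B\|^2$. We write the
Hamiltonian as a product,
\begin{equation}
H=BK .\label{BK}
\end{equation}
In the static case, by which we mean $\vec A=0$ and $\Phi=0$, the factor $B=V$ is
always accretive. In general, $N^{-1}$ has the eigenvalues $V/(1\pm V|\vec A|)$, and
$\|K^{-1}\|\le1/m$. Hence $B$ is accretive if
\begin{equation}
\sup\bigg(|e\Phi|+\frac{V^2|{\rm curl}\,\vec A|}{4(1-V|\vec A|)}\bigg)
<m\,\inf\frac{V}{1+V|\vec A|} .\label{cond}
\end{equation}
We assume this inequality, which keeps the electrostatic and spin-rotation energies
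below the red-shifted rest energy. Then $H$ has a bounded inverse and is self-adjoint
in the conserved product $\langle\chi,N\chi'\rangle$.

The FW operator is the principal square root
\begin{equation}
U=(\beta\Lambda)^{1/2},\qquad \Lambda={\rm sgn}\,H .\label{U}
\end{equation}
It exists if the spectrum of $\beta\Lambda$ avoids $(-\infty,0]$. In that case
$\beta(\beta\Lambda)\beta=(\beta\Lambda)^{-1}$ implies
\begin{equation}
\beta U\beta=U^{-1},\qquad U\Lambda U^{-1}=U\beta U=\beta .\label{decouple}
\end{equation}
Thus $U$ maps the positive and negative energy states exactly onto the upper and
lower spinors. Substituting (\ref{BK}) in the formula
$\Lambda=\frac2\pi\int_0^\infty(H+\eta^2H^{-1})^{-1}d\eta$, we find
\begin{equation}
\Lambda=K^{-1}M,\qquad
M=\frac2\pi\int_0^\infty\big(B+\eta^2K^{-1}B^{-1}K^{-1}\big)^{-1}d\eta .\label{M}
\end{equation}
We use (\ref{M}) to define $\Lambda$ for all accretive $B$, including those which
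describe complex fields.

Our first result is the following. {\it For every accretive $B$, the root $U$ exists
and is bounded in the energy norm. If $B(z)$ is holomorphic and accretive for
$|z|<1/\rho$, and $B(0)=1$, then throughout this disc}
\begin{equation}
U(z)=U_0+\sum_{n\ge1}z^nU_n,\qquad \|U_n\|_\epsilon\le2\rho^n .\label{main}
\end{equation}

The proof has two steps, one for each square root. First, put
$S=\epsilon(\epsilon^2+\eta^2)^{-1/2}$. The integrand of (\ref{M}) equals $ST^{-1}S$,
where
\begin{equation}
T=SBS+(\eta SK^{-1})B^{-1}(\eta SK^{-1}).
\end{equation}
Since $S^2+(\eta SK^{-1})^2=1$, the operators $T$ and $T^{-1}$ are bounded and
accretive, uniformly in $\eta$ and locally uniformly in $z$. Moreover,
$\frac2\pi\int_0^\infty S^2d\eta=\epsilon$. By the Schwarz inequality, (\ref{M})
therefore converges as a form on the states of finite energy. It follows that
\begin{equation}
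{\cal M}=\epsilon^{-1/2}M\epsilon^{-1/2}
\end{equation}
is bounded, accretive, and holomorphic in $z$, with ${\cal M}(0)=1$.

The second step uses only these properties of ${\cal M}$. We have
$\beta\widehat\Lambda=U_0^2{\cal M}$. The decisive fact is that $\beta D$ is
anti-Hermitian, so that
\begin{equation}
\re U_0^{2}=\re U_0^{-2}=m/\epsilon\ge0 .\label{key}
\end{equation}
Consequently $\beta\widehat\Lambda+s^2=U_0^2({\cal M}+s^2U_0^{-2})$ is invertible for
every real $s$. Hence the root (\ref{U}) exists and is holomorphic in $z$. The formula
$Z^{1/2}=\frac2\pi\int_0^\infty(1+s^2Z^{-1})^{-1}ds$ gives
\begin{equation}
G:=U_0^{-2}\widehat U=\frac2\pi\int_0^\infty\big(U_0^2+s^2{\cal M}^{-1}\big)^{-1}ds,
\label{G}
\end{equation}
and (\ref{key}) shows that $\re G\ge0$. We can now use Carath\'eodory's classical
argument. For $r<1/\rho$ and $n\ge1$, the Taylor coefficients of $G$ satisfy
\begin{equation}
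r^nG_n=\frac1\pi\int_0^{2\pi}\!e^{-in\theta}\re G(re^{i\theta})\,d\theta,\qquad
\frac1\pi\int_0^{2\pi}\!\re G(re^{i\theta})\,d\theta=2\re U_0^{-1}\le2 .
\end{equation}
The Schwarz inequality for the positive form $\re G$ yields $r^n\|G_n\|\le2$. Since
$U_0$ is unitary, the limit $r\to1/\rho$ proves (\ref{main}).

The simplest choice is $B(z)=1+zv$, with $v=B-1$ and $\rho=\|v\|$. One can always
arrange that $\rho<1$. Indeed, a change of the unit of time multiplies $B$ by a
constant $k>0$ without affecting $U$, and $\|kB-1\|^2\le1-2k\delta+k^2\|B\|^2<1$ for
small $k$. Thus {\it the series converges at the physical point $z=1$ for every field
obeying} (\ref{cond}). The error after $n$ orders is at most $2\rho^{n+1}/(1-\rho)$.

All the terms can be written down. Let $R=(K+i\eta)^{-1}$. We expand the two
resolvents in $2(H+\eta^2H^{-1})^{-1}=(H+i\eta)^{-1}+(H-i\eta)^{-1}$, and then solve
$U^2=\beta\Lambda$ order by order. For $n\ge1$ this gives
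\begin{eqnarray}
\Lambda_n&=&\frac{(-1)^n}{\pi}\int_{-\infty}^{\infty}R\,(vKR)^n\,d\eta,\label{Ln}\\
U_n&=&\int_0^\infty e^{-sU_0}\Big(\beta\Lambda_n-\sum_{j=1}^{n-1}U_jU_{n-j}\Big)
e^{-sU_0}\,ds .\label{Un}
\end{eqnarray}
The first integral converges absolutely on the domain of $K$. The second converges,
and is the unique solution, because $\re U_0\ge1/\sqrt2$.

In a rotating field $N$ does not commute with $\beta$. The decoupling is still exact,
but $U$ carries the conserved product into a block-diagonal one which need not be
local. From now on we consider the static case, where this complication is absent.
The original spinor $\psi$ has the Hamiltonian
\begin{equation}
{\cal H}=\sqrt V K\sqrt V,\qquad |{\cal H}|=\sqrt V M\sqrt V .\label{static}
\end{equation}
For $h_{ab}=W^2\delta_{ab}$ this becomes the Hamiltonian of \cite{obukhov} after the
rescaling $\psi\to W^{3/2}\psi$. Its sign
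$\lambda=\frac1\pi\int({\cal H}+i\eta)^{-1}d\eta$, a principal value, obeys
\begin{equation}
\beta\lambda+\lambda\beta=\frac{2m}\pi\int_{-\infty}^{\infty}
({\cal H}-i\eta)^{-1}V({\cal H}+i\eta)^{-1}d\eta\ge0 .\label{acute}
\end{equation}
The unitary operator $\beta\lambda$ thus has its spectrum in the right half-plane. Its
principal root is Eriksen's unitary operator $U_E$. Since the roots of $\beta\lambda$
and $\beta\Lambda$ are given by the same resolvent integral, we have
\begin{equation}
U_E=\frac{1+\beta\lambda}{\sqrt{2+\beta\lambda+\lambda\beta}}=V^{-1/2}UV^{1/2}.
\label{UE}
\end{equation}
The FW Hamiltonian is then ${\cal H}^F=U_E{\cal H}U_E^\dagger=\sqrt VK^F\sqrt V$, with
the even form $K^F=(U^{-1})^\dagger KU^{-1}$. Using (\ref{decouple}) and multiplying
two series (\ref{main}), we obtain
\begin{equation}
K^F=U^\dagger\beta K\beta\,U=\beta\epsilon+\sum_{n\ge1}K_n[v],\qquad
\pm K_n[v]\le4n\rho^n\epsilon .\label{KF}
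\end{equation}
Here $v=V-1$ is the gravitational potential, and $\rho=\sup|v|<1$.

The first term of the sum is simple. For a bounded real function $v$, define
\begin{equation}
I[v]=\int_0^\infty\epsilon e^{-\tau\epsilon}\,v\,\epsilon e^{-\tau\epsilon}\,d\tau,
\qquad Y=\epsilon^{-1}I[v].
\end{equation}
Between eigenstates of $\epsilon$, the operation $I$ multiplies the matrix elements of
$v$ by $\epsilon\epsilon'/(\epsilon+\epsilon')$. The linear part of (\ref{M}) is
\begin{equation}
M_1=-\frac2\pi\int_0^\infty S^2\big(v-\eta^2K^{-1}vK^{-1}\big)S^2d\eta
=\Lambda_0I\Lambda_0-I,
\end{equation}
by Parseval's formula for the cosine and sine transforms of $e^{-\tau\epsilon}$. Hence
$\Lambda_1=[Y,\Lambda_0]$. As $Y$ commutes with $\beta$, it follows that
$U_1=[Y,U_0]$. With $U_0^\dagger\beta K\beta=\beta\epsilon U_0^\dagger$ we arrive at
\begin{equation}
K_1[v]=\beta\big(U_0I[v]U_0^\dagger+U_0^\dagger I[v]U_0-2I[v]\big).\label{K1}
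\end{equation}

Our second result is that the disc in (\ref{main}) cannot be enlarged. {\it For every
nonconstant $V$, the series for $U$ in the field $V_z=1+z(V-1)$ has, in the energy
norm, exactly the radius of convergence}
\begin{equation}
r_*=\frac1{\sup|V-1|}.\label{radius}
\end{equation}
For an attractive field, $V\le1$, this is the coupling at which the red shift first
becomes infinite.

Suppose that the radius were some $r>r_*$. Then ${\cal M}=U_0^{-2}\widehat U^2$ would
be holomorphic for $|z|<r$. The space is connected and $v$ is not constant, so there
is a point $x_0$ with $|v(x_0)|>1/r$ and $\vec\nabla v(x_0)\neq0$. In normal
coordinates at $x_0$, consider the packets $f_\ell(\vec x)=\ell^{-1}f(\vec x/\ell)$,
where $f$ is smooth and compactly supported. Since
$\|f_\ell\|_\epsilon^2\le\|f_\ell\|\,\|Kf_\ell\|$, their energy norms are bounded as
$\ell\to0$ by a multiple of the $C^1$ norm of $f$.

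For small real $z$, the operator $\ell{\cal H}_z$ acts on the profiles $f$, in the
limit, as $V_z(x_0)\,\vec\alpha\cdot\vec p$. These profiles form a core of the
limiting operator. Hence the bounded continuous functions of the rescaled
$\ell{\cal H}_z$ converge strongly \cite{kato}. Taking the function $|x|/(x+i)$ and
using (\ref{static}), we get
\begin{equation}
\lim_{\ell\to0}\langle f_\ell,M(z)f'_\ell\rangle=\langle f,|\vec p\,|f'\rangle .
\label{blow}
\end{equation}
By Vitali's theorem, (\ref{blow}) holds in the whole disc $|z|<r$. Furthermore,
${\cal H}_z$ commutes with $|{\cal H}_z|$, which means that
\begin{equation}
\langle V_zKf_\ell,M(z)f'_\ell\rangle=\langle f_\ell,M(z)V_zKf'_\ell\rangle .
\label{comm}
\end{equation}
This identity continues analytically to the real point $z_0=-1/v(x_0)$, where
$V_{z_0}(x_0)=0$. There the profile of $V_{z_0}Kf_\ell$ tends in $C^1$ to
$(\vec b\cdot\vec x)(\vec\alpha\cdot\vec p\,)f$, with
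$\vec b=z_0\vec\nabla v(x_0)\ne0$. Equations (\ref{blow}) and (\ref{comm}) then
require the vanishing of
\begin{equation}
(\vec\alpha\cdot\vec p\,)(\vec b\cdot\vec x)|\vec p\,|
-|\vec p\,|(\vec b\cdot\vec x)(\vec\alpha\cdot\vec p\,)
=\frac{i}{|\vec p\,|}\Big[(\vec\alpha\cdot\vec p\,)(\vec b\cdot\vec p\,)
-p^2\,\vec\alpha\cdot\vec b\,\Big].
\end{equation}
The right side is not zero. This contradiction proves (\ref{radius}).

Although the depth of the potential controls the series, the effects of spin are
governed by a much smaller quantity. An observer at rest has the proper acceleration
$\vec a=\vec\nabla\phi$, where $\phi=\ln V$. With the constants restored, let
\begin{equation}
\kappa=\frac{\hbar\sup|\vec a|}{mc^3}.
\end{equation}
Our third result is this. {\it If $\kappa\le1/10$, the exact FW Hamiltonian is}
\begin{equation}
{\cal H}^F=\sqrt V\,\big(\beta\epsilon+K_1[\ln V]+K_{\rm rem}\big)\sqrt V,\qquad
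\pm K_{\rm rem}\le10\,\kappa^2\epsilon .\label{closed}
\end{equation}
The constant is independent of the range of $V$, of its higher derivatives, of the
curvature, and of the magnetic field.

To prove it, we show that $\sqrt V(\epsilon+M_1)\sqrt V$ is almost the square root of
${\cal H}^2$. Here and below $M_1$ and $\Lambda_1$ are taken at $v=\phi$, and the
integrals over $\eta$ run along the whole axis. The commutator
$C=[\phi,K]=i\vec\alpha\cdot\vec a$ is anti-Hermitian, commutes with $V$, and has the
norm $m\kappa$. From $[R,\phi]=RCR$ and $\partial_\eta R=-iR^2$ we find
$R\phi KR=\partial_\eta(\eta R)\phi+i\eta R^2CR$. The total derivative drops out of
(\ref{Ln}), since $\eta R\to-i$ strongly at both ends. Thus
\begin{equation}
\Lambda_1=-\frac i\pi\int\eta\,R^2CR\,d\eta,\qquad
\Lambda_1^\dagger-\Lambda_1=\frac1\pi\int RCR\,d\eta,\qquad
\|\Lambda_1\|\le\frac{2\kappa}\pi .\label{L1}
\end{equation}
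The second relation follows by partial integration, and the third from
$\|R\|\le(m^2+\eta^2)^{-1/2}$.

Now consider $Q=V^{-1/2}(\Lambda_0+\Lambda_1)V^{1/2}$. The conjugation turns $K$ into
$K-C/2$. It therefore replaces $R$ by $\sum_{j\ge0}R(CR/2)^j$, both in
$\Lambda_0=\frac1\pi\int R\,d\eta$ and in (\ref{L1}). The terms linear in $C$ add up
to $\re\Lambda_1$. So $Q=\Lambda_0+\re\Lambda_1+Q_2$, and summing the geometric series
we have
\begin{equation}
\|Q_2\|\le\frac{m^2\kappa^2}{\pi(1-\kappa/2)^3}\int\bigg[
\frac{1}{4(m^2+\eta^2)^{3/2}}+\frac{3|\eta|}{2(m^2+\eta^2)^2}\bigg]d\eta
=\frac{2\kappa^2}{\pi(1-\kappa/2)^3}\le\frac34\kappa^2 .
\end{equation}
Being a commutator with $\Lambda_0$, the operator $\Lambda_1$ anticommutes with it.
Hence $(\Lambda_0+\re\Lambda_1)^2=1+(\re\Lambda_1)^2$, with no term of first order.
Since $2/\pi^2+3/4<1$, we conclude that $Q$ is invertible and that
\begin{equation}
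(1-\kappa^2)\|{\cal H}\psi\|\le\|Q^\dagger{\cal H}\psi\|
\le(1+\kappa^2)\|{\cal H}\psi\| .\label{iso}
\end{equation}
The form $M_1=K\Lambda_1$ is Hermitian. Therefore $M_1=\Lambda_1^\dagger K$ and
$Q^\dagger{\cal H}=\sqrt V(\epsilon+M_1)\sqrt V$.

We next use the Heinz inequality \cite{heinz}: if $X$ is symmetric, $Z\ge0$ is
self-adjoint, and $\|X\psi\|\le\|Z\psi\|$ on the domain of $Z$, then $\pm X\le Z$. By
(\ref{L1}) it gives $\pm M_1\le(2\kappa/\pi)\epsilon$, so that $Q^\dagger{\cal H}$ is
positive. This operator is also self-adjoint, because it is symmetric and its range is
the whole space. Applying the same inequality to both sides of (\ref{iso}), and
cancelling the factors $\sqrt V$, we obtain
\begin{equation}
(1-\kappa^2)M\le\epsilon+M_1\le(1+\kappa^2)M .
\end{equation}
For $\mu={\cal M}-1$ and $\mu_1=\epsilon^{-1/2}M_1\epsilon^{-1/2}$ this implies
\begin{equation}
\|\mu-\mu_1\|\le\kappa^2\,\frac{1+2\kappa/\pi}{1-\kappa^2}\le1.1\,\kappa^2,\qquad
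\|\mu\|\le\frac34\kappa .
\end{equation}
Finally, we apply the second step of the proof of (\ref{main}) to the family
${\cal M}(z)=1+z\mu$. For any Hermitian $\mu$ of norm less than one, it expands
$U^\dagger\beta K\beta U$ in powers of $\mu$, with the $n$th term bounded by
$4n\|\mu\|^n\epsilon$. The term $n=1$ is linear in $\mu$, and at $\mu=\mu_1$ it equals
$K_1[\phi]$. Consequently,
\begin{equation}
\|\epsilon^{-1/2}K_{\rm rem}\,\epsilon^{-1/2}\|\le
4\|\mu-\mu_1\|+\sum_{n\ge2}4n\|\mu\|^n\le(4.4+5.1)\,\kappa^2,
\end{equation}
which proves (\ref{closed}). The same bound on the linear term gives
$\epsilon+\beta K_1[\phi]\ge(1-8\kappa/\pi)\epsilon$. Omitting $K_{\rm rem}$ therefore
changes every min-max level of $\beta{\cal H}^F$ by a relative amount of at most
$14\kappa^2$.

Let us apply these results to the two cases compared in \cite{obukhov}.

{\it (i) Accelerated frame}. The space is flat, and we set the magnetic field to zero.
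We take $V=1+\vec a_0\cdot\vec x$ in a layer containing the apparatus, and continue it
smoothly to positive constants outside. In the momentum representation, with
$\epsilon=\sqrt{m^2+p^2}$, Eq.~(\ref{K1}) becomes
\begin{equation}
\langle\vec p\,|\beta K_1[\phi]|\vec p\,'\rangle=
\frac{2\epsilon\epsilon'}{\epsilon+\epsilon'}\left[
\frac{(\epsilon+m)(\epsilon'+m)+\vec p\cdot\vec p\,'
+i\vec\Sigma\cdot[\vec p\times\vec p\,']}
{2\sqrt{\epsilon\epsilon'(\epsilon+m)(\epsilon'+m)}}-1\right]
\langle\vec p\,|\phi|\vec p\,'\rangle .\label{kernel}
\end{equation}
This holds for all momenta and all momentum transfers. For a small transfer the spin
term reduces to $\vec\Sigma\cdot[\vec a\times\vec p\,]/2(\epsilon+m)$, in agreement
with \cite{ST}. For slow particles it gives the inertial spin-orbit coupling
$\vec\Sigma\cdot[\vec a\times\vec p\,]/4m$ of Hehl and Ni \cite{early}.

{\it (ii) Spherically symmetric gravitational field}. For a star in isotropic
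coordinates, $D=W^{-1/2}(\vec\alpha\cdot\vec p\,)W^{-1/2}$ after the rescaling
mentioned above. Equation (\ref{closed}) applies however compact the star is, as long
as $\kappa\le1/10$. As a check, take a weak field, $W\approx1-\phi$, and keep the
leading order in the velocity. The spatial geometry contributes
$\vec\Sigma\cdot[\vec a\times\vec p\,]/2m$ through $\epsilon\approx m+D^2/2m$, while
\begin{equation}
\beta K_1[\phi]\approx-\frac{[D,[D,\phi]]}{8m}\approx
\frac{\vec\nabla\cdot\vec a}{8m}+\frac{\vec\Sigma\cdot[\vec a\times\vec p\,]}{4m}.
\end{equation}
With $\vec a=-\vec g$, the spin terms add up to the known geodetic coupling
$-3\vec\Sigma\cdot[\vec g\times\vec p\,]/4m$ \cite{early}.

One can also expand about flat space. Let $F=V/W$, and take for $K$ the free Dirac
Hamiltonian. Then $F^{1/2}{\cal H}F^{-1/2}=\beta mV+F\vec\alpha\cdot\vec p$ is again of
the form $BK$. Since $\|K\chi\|^2=m^2\|\chi\|^2+\|\vec\alpha\cdot\vec p\,\chi\|^2$, we
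have
\begin{equation}
\|B-1\|^2\le\sup(V-1)^2+\sup(F-1)^2 .
\end{equation}
Thus the expansion of $F^{1/2}U_EF^{-1/2}$ in the weak field variables $V-1$ and $F-1$
of \cite{ST} converges whenever the right side is less than one.

The full Rindler and Schwarzschild spacetimes have horizons, and they are reached as
limits. Take the complete slice (flat space or the Einstein-Rosen bridge), and replace
$V$ by $|V|$. Put $w=(V-1)/(V+1)$; outside the Schwarzschild horizon $w=-GM/2r$, with
$G$ now Newton's constant and $M$ the central mass. The function $V_z=(1+zw)/(1-zw)$ is
accretive for $|z|<1$. Equations (\ref{main}) and (\ref{UE}) did not use the
smoothness of $V$, so the series converges in this disc. As $z\uparrow1$, we have
${\cal H}_z\psi\to{\cal H}\psi$ for smooth spinors with compact support away from the
horizon. These form a core of ${\cal H}$, because the optical metric $h/V^2$ is
complete \cite{chernoff}. There is no zero mode, because
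$\re\langle\beta\psi,{\cal H}\psi\rangle=m\langle\psi,V\psi\rangle$. Hence
$\lambda_z\to\lambda$ strongly \cite{kato}. By (\ref{acute}) and (\ref{UE}), the
operators $V_z^{-1/2}U(z)V_z^{1/2}$ then converge strongly to the exact FW operator of
the spacetime with the horizon.

Equation (\ref{closed}) gives the equivalence principle a quantitative form. Apart
from the red shift factors, $V$ enters the Hamiltonian through $K_1[\phi]$. By
(\ref{L1}) and (\ref{Un}), this is a linear functional of $\vec a$ which is fixed by
$D$ and $m$, whether the acceleration is inertial or gravitational. Without a magnetic
field, time reversal commutes with $\beta$, $D$, and $V$, and therefore with every
term of (\ref{KF}). The coupling $\vec\Sigma\cdot\vec g$ is odd under time reversal
\cite{dipole}. It is thus absent from the sum of the series, which confirms the
conclusion of \cite{ST,critique} to all orders.

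The remainder is very small in practice. For a Dirac particle with the neutron mass in
the static field of the Earth, $\kappa<3\times10^{-32}$. This gives
$10\kappa^2mc^2<10^{-53}$~eV, thirty orders of magnitude below the scale
$\hbar g/c\approx2\times10^{-23}$~eV of the dipole searches. Even for an electron at a
neutron star, with $a\sim10^{13}$~m/s$^2$, one has $\kappa<10^{-16}$.

Several of our tools have a history in mathematics. The root (\ref{UE}) is the direct
rotation between two subspaces, and (\ref{acute}) is an instance of the bound of Davis
and Kahan on its angle \cite{DK}. Integrals like (\ref{M}) and (\ref{G}) define the
operator geometric mean, which Drury extended to accretive matrices \cite{mean}. The
boundedness of the sign of a perturbed Dirac operator, and its holomorphic dependence
on accretive coefficients, are known in harmonic analysis \cite{AKM}. Our first step is
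an elementary version of that theory. The new point is that (\ref{key}) makes the FW
operator itself a second geometric mean, and this leads to the universal bounds
(\ref{main}) and (\ref{closed}). There is no conflict with the doubts raised in
\cite{obukhov}: the series in $1/m$ diverges for $p>m$ even for a free particle,
whereas we never expand $\epsilon$. Unlike the semiclassical method \cite{OST}, our
construction does not cover time-dependent fields or ergoregions, and at a horizon it
gives a limit without a rate.

The two parameters of the theory have different physical meanings. The number $\rho$
compares the rates of distant clocks, and the expansion in the potential fails when the
continued field $V_z$ can stop one of them. The number $\kappa$ is the work done by the
field over a Compton length, in units of the rest energy. It measures how strongly the
field mixes the local particle and antiparticle states. As long as $\kappa$ is small,
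the spin of a fermion in a static field is described by (\ref{closed}), however large
the red shift may be.

\begin{thebibliography}{99}
\bibitem{frame}
The frame is $e_{\hat0}=V^{-1}\partial_t$,
$e_{\hat a}=e^b_{\hat a}(\partial_b+A_b\partial_t)$, with $e^b_{\hat a}$ a triad of
$h$, and the volume element is $V\sqrt h$. In the symmetrized Dirac action the
substitution $\chi=\sqrt V\psi$ removes the factor $V$ and produces no derivatives of
it. Only the totally antisymmetric part of the connection enters this action. It
consists of the corresponding part for $h$, which is included in $D$, and of the term
with ${\rm curl}\,\vec A$. The proofs use only that the latter is bounded and Hermitian.
\end{thebibliography}

\end{document}
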